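\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ia}{\mathfrak{a}}
\newcommand{\ib}{\mathfrak{b}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}

\title{On the strength and the degree of designs\\ in Hamming association schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Delsarte (1973), an orthogonal array with $s$ distances between its rows has strength $t\le 2s$.
We prove that, except for the binary parity codes, $t\le(2-\varepsilon)s$ whenever $s\ge s_0$,
where $\varepsilon>0$ and $s_0$ depend on neither the length nor the alphabet.
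Hence, with the same exception, extremal orthogonal arrays ($t\ge 2s-1$) have bounded degree,
and so do all designs in Delsarte's range $t\ge 2s-2$.
The proof splits the array along one column and shows that the numbers counting
the distances between two of the parts cannot all be integers.
\end{abstract}

\section{Introduction}

An {\it orthogonal array} of {\it strength} $t$ is a matrix over $\{1,\ldots,q\}$ with $n\ge t$ columns
in which every choice of $t$ columns shows each word of length $t$ the same number of times.
We consider arrays without repeated rows.
The rows then form a {\it $t$-design} $C$ in the Hamming association scheme $H(n,q)$,
and the number $s$ of Hamming distances occurring between distinct rows is the {\it degree} of $C$.
Delsarte related the two parameters as follows.

\begin{theorem}[{\cite[Chapter~5]{D}}]\label{thm:delsarte}
Let $C$ be a $t$-design with degree $s$ in $H(n,q)$.
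\begin{enumerate}
\item We have $|C|\le\sum_{l=0}^s\binom nl(q-1)^l$ and $t\le 2s$.
\item If $t\ge 2s-2$, then the distances define a $Q$-polynomial association scheme of $s$ classes on $C$.
\end{enumerate}
\end{theorem}

By a {\it parity code} we mean the set of all words of even weight, or of all words of odd weight, in $H(n,2)$.
It has strength $n-1$ and degree $\lfloor n/2\rfloor$.
The question is whether anything else comes close to the bound $t\le 2s$ when $s$ is large.

Most earlier work concerns the case $t=2s$, that of {\it tight} designs.
Here the distances are the zeros of a polynomial determined by $n$, $q$ and $s$.
Hong~\cite{H} excluded $s\ge3$ for $q\ge3$, and Mukerjee and Kageyama~\cite{MK} studied $q=2$.
The case $s=2$ was settled by Noda~\cite{N} and by Gavrilyuk, Suda and Vidali~\cite{GSV}.
Tight designs in the Johnson schemes were classified by Xiang~\cite{X}.

When $t<2s$, the polynomial has free parameters, and much less is known.
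Designs with $t\ge 2s-1$ are called {\it extremal}, after Ionin and Shrikhande~\cite{IS}.
Linear extremal arrays are dual to perfect or uniformly packed codes, for which see van Tilborg~\cite{vT}.
Without linearity, Calderbank and Goethals~\cite{CG} proved that if $t\ge 2s-2$,
then the product of the differences of the distances, suitably normalized, divides $|C|^s$.
Recently Gavrilyuk and Suda~\cite{GS} obtained a fission scheme and an inequality for the distances of any extremal array,
and classified the binary ones with $2\le s\le4$ whose distances are symmetric about $n/2$.
To our knowledge, it has remained open whether the degree of extremal arrays other than the parity codes is bounded.
We show that it is, and that even the factor $2$ in Delsarte's inequality can be lowered.

\begin{theorem}\label{thm:main}
There are absolute constants $\varepsilon>0$ and $s_0$ with the following property.
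If $C$ is a $t$-design with degree $s\ge s_0$ in $H(n,q)$, where $q\ge2$, and $C$ is not a parity code, then
\[
t\le(2-\varepsilon)s .
\]
\end{theorem}

We do not compute the constants, and we do not classify the designs of small degree.

Our plan comes from~\cite{GSV}.
There a tight $4$-design is split according to its first column,
the equations supplied by the strength are solved for the triple intersection numbers of the resulting scheme,
and one of these numbers fails to be an integer.
The offending denominator is essentially the difference of the two distances.
We split $C$ in the same way.
As no association scheme is available for $t<2s-2$, we use simpler counts,
namely the numbers of words of one part at given distances from a word of another part.
If $F$ is the polynomial whose zeros record these distances,
then the denominators of the counts are the values of $F'$ at the zeros of $F$.
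Their integrality, which is the kind of condition found in~\cite{CG},
forces $F$ to have very many repeated zeros modulo a certain integer.

The main new step shows that this is impossible.
The shifts $F(x+j)$ span a space of dimension $2$ over the rational functions of low degree and height.
From this we build one polynomial of degree about $32s$ that vanishes at the repeated zeros of $288$ shifts at once.
It plays the part of the Wronskian in the proof of the Stothers--Mason theorem~\cite{St,M}.
The use of many linear forms with coefficients of low degree is borrowed from
the theorems of Osgood~\cite{O} and Steinmetz~\cite{Ste} on moving targets.
We do not need these theorems themselves.

Section~\ref{sect:prelim} collects facts on Krawtchouk polynomials and two algebraic lemmas.
In Section~\ref{sect:split} we split a design and derive the integrality condition.
In Section~\ref{sect:length} we show that $n$ is very large if $t$ is close to $2s$.
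Section~\ref{sect:shifts} treats the shifts of $F$ and completes the proof.

\section{Preliminaries}\label{sect:prelim}

We write $(x)_l=x(x-1)\cdots(x-l+1)$ and $\Delta f(x)=f(x+1)-f(x)$.
The sum of the absolute values of the coefficients of a polynomial $f$ is denoted by $\|f\|$.
The degree of a rational function is the degree of its numerator minus that of its denominator.
We use the standard facts that the exponent of a prime $p$ in $r!$ is at most $r/(p-1)$,
and that every prime power dividing $\binom mr$ is at most $m$.

\subsection{Krawtchouk polynomials}

Fix $m\ge1$ and $q\ge2$.
Let $X$ be the number of coordinates in which a uniformly random word of $H(m,q)$ agrees with a fixed word,
so that $\E[(X)_l]=(m)_l/q^l$.
Define polynomials $P_l$ by
\[
(1+(q-1)z)^x(1-z)^{m-x}=\sum_{l\ge0}P_l(x)\frac{z^l}{l!}.
\]
Thus $P_l(x)/l!$ is the usual Krawtchouk polynomial evaluated at $m-x$.
Put $b_l=l(m-l+1)(q-1)$.
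The generating function gives the classical identities
\begin{gather}
P_l(x)=l!\sum_{i=0}^l(-1)^{l-i}q^i\binom{m-i}{l-i}\binom xi,\label{eq:explicit}\\
P_{l+1}(x)=(qx-m-(q-2)l)P_l(x)-b_lP_{l-1}(x),\label{eq:rec}\\
P_{l+1}(x)=(q-1)(x-l)P_l(x)-(m-x)P_l(x+1),\label{eq:shift}\\
(m-x)P_l(x+1)+(q-1)xP_l(x-1)=(m+(q-2)x-ql)P_l(x).\label{eq:diff}
\end{gather}
The polynomial $P_l\in\Z[x]$ has degree $l$ and leading coefficient $q^l$, and
$\E[P_k(X)P_l(X)]=\delta_{kl}\,b_1\cdots b_l$.

As in the theory of Gaussian quadrature~\cite[Chapter~III]{Sz}, for a polynomial $f$ we set
\[
f^\sharp(x)=\E\left[\frac{f(x)-f(X)}{x-X}\right].
\]
Since $(xf)^\sharp=xf^\sharp+\E[f(X)]$, the polynomials $P_l^\sharp$ satisfy~\eqref{eq:rec} for $l\ge1$,
with $P_0^\sharp=0$ and $P_1^\sharp=q$.
Hence $P_l^\sharp\in\Z[x]$ and
\begin{equation}\label{eq:pade}
P_lP_{l+1}^\sharp-P_{l+1}P_l^\sharp=q\,b_1\cdots b_l .
\end{equation}

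\begin{lemma}\label{lem:simple}
Let $p>l$ be a prime not dividing $q$.
Then $P_l$, $P_{l+1}$, $P_l'$, $P_{l+1}'$ generate the unit ideal of $\mathbb{F}_p[x]$.
\end{lemma}
\begin{proof}
Otherwise $(x-\xi)^2$ divides $P_l$ and $P_{l+1}$ for some $\xi\in\overline{\mathbb{F}}_p$.
Let $k$ be least such that it divides $P_k$ and $P_{k+1}$.
Then $1\le k\le l$, and $p$ divides $b_k$ by~\eqref{eq:rec}.
So $q\equiv1$ or $m\equiv k-1\pmod p$.
By~\eqref{eq:rec}, $P_k$ is an integer polynomial in $x$, $m$ and $q$.
It equals $(-1)^k(m-x)_k$ when $q=1$, and $q^k(x)_k$ when $m=k-1$.
Neither of these has a repeated zero modulo $p$, a contradiction.
\end{proof}

The next lemma provides a second solution $\omega^xY(x)$ of~\eqref{eq:diff}.
Throughout the paper, $\omega=1-q$.

\begin{lemma}\label{lem:second}
Let $1\le l\le m$.
There is $Y\in\Q[x]$ of degree $m-l$ such that $Y(x)$ and $Y(x+1)$ are coprime and
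\begin{equation}\label{eq:diffY}
(m-x)\,\omega Y(x+1)+(q-1)x\,\omega^{-1}Y(x-1)=(m+(q-2)x-ql)Y(x).
\end{equation}
\end{lemma}
\begin{proof}
Let $Y(x)$ be the coefficient of $z^{m-l}$ in $(1+z/(q-1))^x(1-z)^{m-x}$.
It has degree $m-l$.
Replacing $z$ by $1/z$ in the generating function, we find
$P_l(x)=(-1)^m\,l!\,\omega^xY(x)$ for $x=0,1,\ldots,m$.
By~\eqref{eq:diff}, the equation~\eqref{eq:diffY} holds at these $m+1$ points.
Both sides have degree at most $m$, so it holds identically.

Suppose that $\xi,\xi+1,\ldots,\xi+k$ is a maximal run of complex zeros of $Y$ with $k\ge1$.
Then~\eqref{eq:diffY} at the two ends gives $\xi=0$ and $\xi+k=m$.
This is impossible, since $\deg Y<m$.
\end{proof}

\subsection{Ideals and determinants}

\begin{lemma}\label{lem:index}
Suppose that an ideal $\ib$ of $\Z[x]$ contains a positive integer $D$, a monic polynomial of degree $k$,
and a nonzero polynomial of degree $d$ with leading coefficient $c$.
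Then $|\Z[x]/\ib|\le D^d|c|^k$.
\end{lemma}
\begin{proof}
Write the last polynomial as $c_0\psi$ with $\psi$ primitive, and let $A=\Z[x]/\ib$.
The abelian group $\psi A$ has $k$ generators and is annihilated by $c_0$, so its order is at most $|c|^k$.
The finite group $A/\psi A$ is annihilated by $D$.
Its reduction modulo any prime $p$ is a quotient of $\mathbb{F}_p[x]/(\psi)$, which has dimension at most $d$.
Hence $A/\psi A$ has $d$ generators, and its order is at most $D^d$.
\end{proof}

\begin{lemma}\label{lem:casorati}
Let $R_1,\ldots,R_J\in\Q(x)$ be nonzero with pairwise distinct degrees $d_1,\ldots,d_J$,
and let $z_1,\ldots,z_J\in\Q$ be nonzero.
Then the determinant of the matrix $\bigl(z_i^jR_i(x+j)\bigr)$, where $1\le i\le J$ and $0\le j<J$,
is nonzero, and its degree lies between $\sum_id_i-J^2$ and $\sum_id_i$.
\end{lemma}
\begin{proof}
We have $R_i(x+j)=\sum_k\binom jk\Delta^kR_i(x)$,
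and $\Delta^kR_i/R_i=(d_i)_kx^{-k}+O(x^{-k-1})$ as $x\to\infty$.
The determinant divided by $R_1\cdots R_J$ therefore equals
\[
\sum_{k_1,\ldots,k_J}\det\left(z_i^j\binom j{k_i}\right)\prod_{i=1}^J\frac{\Delta^{k_i}R_i}{R_i}.
\]
Group the indices $i$ according to the value of $z_i$.
A term vanishes unless the $k_i$ are distinct within each group.
Subject to this, $\sum_ik_i$ attains its minimum $K\le J^2$ exactly when
the $k_i$ in each group of size $g$ are $0,1,\ldots,g-1$ in some order.
So, up to sign, the coefficient of $x^{-K}$ is a nonzero confluent Vandermonde determinant
times the product over the groups of $\det\bigl((d_i)_k\bigr)$.
The latter are Vandermonde determinants in the distinct numbers $d_i$, and are also nonzero.
\end{proof}

\section{Splitting a design in $H(n,q)$ along a column}\label{sect:split}

Let $C$ be a $t$-design with degree $s$ in $H(n,q)$, where $t\ge s+2$, and put $m=n-1$.
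Following~\cite{GSV}, let
\[
C_i=\{(y_2,\ldots,y_n)\mid(i,y_2,\ldots,y_n)\in C\}\qquad(1\le i\le q).
\]
Each $C_i$ is a $(t-1)$-design in $H(m,q)$ of size $M=|C|/q$.
Fix $u\in C_1$, and record for each word of $C_2$ the number of coordinates in which it agrees with $u$.
Let $x_1,\ldots,x_r$ be the values that occur, and let $k_1,\ldots,k_r\ge1$ be their multiplicities.
Each $n-x_i$ is a distance of $C$, so $r\le s$.
Double counting gives $\sum_ik_i\binom{x_i}l=\binom mlM/q^l$ for $l\le t-1$, that is,
\begin{equation}\label{eq:quad}
\sum_{i=1}^rk_if(x_i)=M\,\E[f(X)]\qquad(\deg f\le t-1).
\end{equation}
Define
\[
F(x)=\prod_{i=1}^r(x-x_i),\qquad e=t-r,\qquad w=r-e=2r-t .
\]
If $w<0$, then~\eqref{eq:quad} with $f=F^2$ shows that $F$ vanishes at $0,\ldots,m$,
whence $r\ge n\ge t>2r$.
So $w\ge0$.
Note also that $e\ge2$ and $m\ge t-1>r$.

\begin{lemma}\label{lem:expand}
We have $q^rF=\sum_{l=e}^rc_lP_l$ with $c_l\in\Z$ and $c_r=1$.
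Moreover,
\begin{equation}\label{eq:UV}
q^rF=UP_e+VP_{e+1},\qquad q^rF^\sharp=UP_e^\sharp+VP_{e+1}^\sharp
\end{equation}
for some $U,V\in\Z[x]$ of degree at most $w$ with $\|U\|,\|V\|\le(w+1)3^r(3q^2m^3)^w$.
\end{lemma}
\begin{proof}
By~\eqref{eq:rec},
\[
(qx-qx_i)P_l=P_{l+1}+(m+(q-2)l-qx_i)P_l+b_lP_{l-1}.
\]
For $l\le r$, the three coefficients are integers of absolute value at most $1$, $qm$ and $(qm)^2$, respectively.
Starting from $P_0=1$ and applying this $r$ times, we obtain $q^rF=\sum_{l=0}^rc_lP_l$
with $c_l\in\Z$, $c_r=1$ and $|c_l|\le3^r(qm)^{r-l}$.
If $l<e$, then $\E[F(X)P_l(X)]=0$ by~\eqref{eq:quad}, and so $c_l=0$.

For $e\le l\le r$, at most $w$ applications of~\eqref{eq:rec} express $P_l$ in terms of $P_e$ and $P_{e+1}$.
The coefficients lie in $\Z[x]$, and have degree at most $w$ and norm at most $(3qm^2)^w$.
The same coefficients express $P_l^\sharp$ in terms of $P_e^\sharp$ and $P_{e+1}^\sharp$.
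Summing over $l$ gives~\eqref{eq:UV}.
\end{proof}

Put
\[
h=q\,b_1\cdots b_e=q(q-1)^e\,e!\,(m)_e,\qquad D=(Mh)^2,\qquad \ia=(F,F',D)\subseteq\Z[x].
\]
The index of $\ia$ measures the repeated zeros of $F$ modulo $D$.
The integrality of the $k_i$ bounds it from below.

\begin{theorem}\label{thm:lower}
There is an integer $c$ with $0\le c\le r$ such that $H=U+cV$ vanishes at none of the $x_i$.
With $\rho=\lceil t/2\rceil$, we have
\[
|\Z[x]/\ia|\ \ge\ \left(\frac{m-r}{q^2}\right)^{\binom\rho2}\prod_{i=1}^rH(x_i)^{-2}.
\]
\end{theorem}
\begin{proof}
Taking $f=F/(x-x_i)$ in~\eqref{eq:quad}, we get $k_iF'(x_i)=MF^\sharp(x_i)$.
Now evaluate~\eqref{eq:UV} at $x_i$ and solve for $U(x_i)$ and $V(x_i)$ by means of~\eqref{eq:pade}:
\begin{equation}\label{eq:ki}
Mh\,U(x_i)=-q^rk_iP_{e+1}(x_i)F'(x_i),\qquad Mh\,V(x_i)=q^rk_iP_e(x_i)F'(x_i).
\end{equation}
By~\eqref{eq:pade}, $P_e$ and $P_{e+1}$ have no common zero.
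Hence $U(x_i)$ and $V(x_i)$ are not both zero, and each $i$ excludes at most one value of $c$.
This proves the first assertion.

Since $k_i\in\Z$, \eqref{eq:ki} shows that $a_i=MhH(x_i)/F'(x_i)$ is an integer.
The polynomial
\[
DH^2-F'\sum_{i=1}^ra_i^2\,\frac F{x-x_i}\ \in\ \Z[x]
\]
vanishes at every $x_i$, so it is divisible by $F$.
Thus $DH^2\in(F,F')$.
The ring $A=\Z[x]/(F,F')$ has order $\prod_i|F'(x_i)|=\prod_{i<j}(x_i-x_j)^2$.
Its ideal $DA$ is a quotient of the module $\Z[x]/(F,H^2)$, which has order $\prod_iH(x_i)^2$.
As $A/DA=\Z[x]/\ia$, it remains to bound $|A|$ from below.

Consider the determinant of $(\E[X^{i+j}])_{0\le i,j<\rho}$.
By orthogonality it equals $\prod_{l<\rho}(b_1\cdots b_l/q^{2l})$,
which is at least $((m-r)/q^2)^{\binom\rho2}$.
By~\eqref{eq:quad} and the Cauchy--Binet formula, it also equals
\[
\sum_{|I|=\rho}\ \prod_{i\in I}\frac{k_i}M\prod_{\substack{i,j\in I\\ i<j}}(x_i-x_j)^2 .
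\]
This is at most $|A|$, because the $x_i$ are distinct integers and $\sum_ik_i=M$.
\end{proof}

\begin{example}
The dual of the binary Golay code is a $6$-design with degree $3$ in $H(23,2)$.
Here $M=1024$, $(x_1,x_2,x_3)=(7,11,15)$, $8F=P_3$, $U=1$, $V=0$ and $h=110880$.
Since $P_4(11)=1320$ and $F'(11)=-16$, the first formula in~\eqref{eq:ki} gives $k_2=672$.
Likewise $k_1=k_3=176$.
\end{example}

\section{The length of a design with strength close to $2s$}\label{sect:length}

From now on we suppose that Theorem~\ref{thm:main} is false.
Then there is a sequence of designs, none of them a parity code, along which
\[
s\to\infty\qquad\text{and}\qquad t/s\to2 .
\]
Both $n$ and $q$ may vary.
All asymptotic notation refers to this sequence, and we discard finitely many of its terms whenever necessary.
We keep the notation of Section~\ref{sect:split}.
Since $t\le 2r\le 2s$, we have
\[
r\sim s,\qquad e\sim r,\qquad w=o(r).
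\]

The first lemma is the place where the parity codes are set aside.
Its first step is a special case of a theorem of Fon-Der-Flaass~\cite{F}.

\begin{lemma}\label{lem:parity}
If $q=2$, then $m>2r$.
\end{lemma}
\begin{proof}
Suppose that $m\le2r$, so that $t+1\ge n-w$.
Take the alphabet to be $\{\pm1\}$, and write functions as multilinear polynomials.
The characteristic function of $C$ has no terms of degree $1,\ldots,t$.
So it equals $\alpha+\chi g$, where $\alpha$ is a constant, $\chi=y_1\cdots y_n$ and $\deg g\le w$.
Here $g\ne0$, since the whole space has degree $n\ge t>s$.
The characteristic function equals its square, and hence
\[
(\alpha^2-\alpha+g^2)+(2\alpha-1)\chi g=0 .
\]
As $2w<n-w$, the two summands have no monomial in common.
Therefore $\alpha=1/2$.

Among the pairs $(y,z)$ of words at distance $d$, the proportion lying in $C\times C$ is now
$1/4+(-1)^d\varphi(d)$, where $\varphi(d)$ is the average of $g(y)g(z)$ over these pairs.
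In this average, two distinct monomials contribute $0$.
A monomial of degree $l$ paired with itself contributes the square of its coefficient
times a polynomial in $d$ of degree $l$ that depends only on $n$ and $l$.
So $\varphi$ is a polynomial of degree $\deg g$.
If $g$ is not constant, then $\varphi(d)=\pm1/4$ for at most $2w$ values of $d$.
This gives $s\ge n-2w\ge t-2w$, contrary to $t/s\to2$.
Thus $g$ is constant and $C$ is a parity code, a contradiction.
\end{proof}

Call a prime {\it exceptional} if it is at most $2r$ or divides $q$.
Let $E$ be the largest divisor of $\binom mr$ composed of exceptional primes.

\begin{lemma}\label{lem:E}
We have $E=n^{o(r)}$.
\end{lemma}
\begin{proof}
There are $o(r)$ primes up to $2r$, and each contributes a factor of at most $m$.

For $0\le l<e$, write $(x)_lF(x)=\sum_{i=0}^ra_i(x)_{l+i}$ with $a_i\in\Z$ and $a_r=1$.
Then~\eqref{eq:quad} gives $\sum_ia_i(m-l)_i\,q^{r-i}=0$, so $q$ divides $(m-l)_r$.
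Let $p>2r$ be a prime divisor of $q$.
It divides at most one of the numbers $m-j$ with $0\le j<2r$.
Taking $l=0$ and $l=e-1$, we see that such a $j$ exists and satisfies $e-1\le j\le r-1$.
So these primes together contribute at most $m^{w+1}$.
\end{proof}

\begin{theorem}\label{thm:long}
We have $q=n^{o(1)}$ and $r=n^{o(1)}$.
\end{theorem}
\begin{proof}
Put $\gamma_l=(-1)^lc_l(m)_l$, so that $\gamma_r=\pm(m)_r$.
By Lemma~\ref{lem:expand} and~\eqref{eq:explicit},
\begin{equation}\label{eq:dual}
q^r\binom mi\Delta^iF(0)=\sum_{l=e}^r\gamma_l\,(-q)^i\binom li\qquad(0\le i\le m).
\end{equation}

Let $q\ge3$.
As a polynomial in $l$, $\binom{l-e}w$ is an integer combination of $\binom l0,\ldots,\binom lw$.
It vanishes for $e\le l<r$ and equals $1$ for $l=r$.
Hence~\eqref{eq:dual} shows that $q^e$ divides $(m)_r=r!\binom mr$.
The product $\prod_{p\mid q}p^{1/(p-1)}$ is at most $\sqrt q$ for odd $q$ and at most $\sqrt{2q}$ for even $q$,
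so it is at most $q^{3/4}$.
Thus $q^{e-3r/4}\le E$, and Lemma~\ref{lem:E} gives $q=n^{o(1)}$.
Moreover, $q$ is divisible by an odd prime or by $4$.
The corresponding prime divides $\binom mr$ with exponent at least $e-r/2$.
So $m\ge2^{e-r/2}$, and $r=n^{o(1)}$.

Let $q=2$.
For $0\le k\le m$, define
\[
L_k(l)=\sum_{i=0}^k\binom{m-i}{k-i}(-2)^i\binom li .
\]
This is the coefficient of $z^k$ in $(1-z)^l(1+z)^{m-l}$, so $L_k(m-l)=(-1)^kL_k(l)$.
From~\eqref{eq:dual} and $F(k)=\sum_i\binom ki\Delta^iF(0)$ we get
\begin{equation}\label{eq:dual2}
2^r\binom mkF(k)=\sum_{l=e}^r\gamma_lL_k(l).
\end{equation}
Choose $\sigma\in\{0,1\}$ such that at least $r/2$ of the $x_i$ are congruent to $\sigma$ modulo $2$.
Then $2^{\lceil r/2\rceil}$ divides $F(k)$ whenever $k\equiv\sigma\pmod 2$.
Consider
\[
\Lambda(l)=(m-2l)^\sigma\binom{l-e}w\binom{m-l-e}w .
\]
It is an integer-valued polynomial of degree at most $2w+1$.
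The $L_k$ are related to the polynomials $(-2)^i\binom li$ by a unitriangular integer matrix.
Hence $2^{2w+1}\Lambda$ is an integer combination of $L_0,\ldots,L_{2w+1}$.
Only indices $k\equiv\sigma\pmod2$ occur, because $\Lambda(m-l)=(-1)^\sigma\Lambda(l)$.
Since $\Lambda(l)=0$ for $e\le l<r$, \eqref{eq:dual2} shows that $2^{r+\lceil r/2\rceil}$ divides
\[
2^{2w+1}\,r!\binom mr(m-2r)^\sigma\binom{m-r-e}w .
\]
This number is nonzero by Lemma~\ref{lem:parity}, and the exponent of $2$ in it is at most $2w+1+r+3\log_2m$.
Therefore $3\log_2m\ge r/2-2w-1$, and the theorem follows.
\end{proof}

\section{Shifts of $F$ and the non-existence result}\label{sect:shifts}

Call a polynomial $f\in\Z[x]$, depending on the term of our sequence, {\it small}
if $\deg f=o(r)$ and $\|f\|\le n^{o(r)}$.
Call a rational function small if it is a quotient of two small polynomials.
Smallness is preserved by a bounded number of field operations, differentiations and shifts $x\mapsto x+1$.
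By Theorem~\ref{thm:long}, integers of size $(qr)^{O(r)}$ are small.
So are $U$, $V$ and $H$, by Lemma~\ref{lem:expand}.
In particular, $|H(x_i)|\le n^{o(r)}$ uniformly in $i$.
Also $M\le(nq)^s$ by Theorem~\ref{thm:delsarte}, and $h\le q(qrm)^r$.
Together with Theorem~\ref{thm:lower}, this yields
\begin{equation}\label{eq:sizes}
D\le n^{(4+o(1))r},\qquad |\Z[x]/\ia|\ge n^{(1/2-o(1))r^2}.
\end{equation}

Let $\cO$ be the ring of quotients $f/\delta$, where $f\in\Z[x]$ is arbitrary and $\delta$ is a nonzero small polynomial.
It is closed under differentiation.
For an ideal $\ib$ of $\Z[x]$, we write $\ib\cO$ for the ideal of such quotients with $f\in\ib$.
Put $J=288$ and
\[
f_j=F(x+j),\qquad \ia_j=(f_j,f_j',D)\subseteq\Z[x]\qquad(0\le j<J).
\]

By~\eqref{eq:shift} and~\eqref{eq:UV}, we have $F=S\,P_e(x)+T\,P_e(x+1)$,
where $q^rS$ and $q^rT$ are small polynomials, not both zero.
Take $Y$ from Lemma~\ref{lem:second} with $l=e$, and define
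\[
G=S\,Y(x)+T\,\omega Y(x+1),\qquad g_j=\omega^jG(x+j),\qquad Z=f_0g_1-f_1g_0 .
\]
The polynomials $Y(x)$ and $Y(x+1)$ are coprime, and their degree $m-e$ exceeds the degrees of $S$ and $T$.
Hence $G\ne0$.
Let $\tau=F/G$ and $\kappa=\deg\tau$.

\begin{lemma}\label{lem:span}
The following hold.
\begin{enumerate}
\item We have $\deg Z=r+\deg G$ and $\kappa\to-\infty$.
\item There are small rational functions $A_j,B_j$ with $f_j=A_jf_0+B_jf_1$ and $g_j=A_jg_0+B_jg_1$.
\item For $j\ne k$, both $P_e$ and $P_{e+1}$ are combinations of $f_j$ and $f_k$ whose coefficients are small rational functions.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathbf p_j=(P_e(x+j),\omega^jY(x+j))$.
Then $(f_j,g_j)=S(x+j)\mathbf p_j+T(x+j)\mathbf p_{j+1}$.
By~\eqref{eq:diff} and~\eqref{eq:diffY}, the vectors $\mathbf p_j$ satisfy a three-term recurrence with small coefficients.
So each $(f_j,g_j)$ is a combination of $\mathbf p_0$ and $\mathbf p_1$ with small coefficients.

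Since $\omega\ne1$, the leading terms do not cancel in $Z$ or in $\det(\mathbf p_0,\mathbf p_1)$.
These polynomials thus have degrees $r+\deg G$ and $m$.
Their quotient is small, so $\deg G=m-r+o(r)$.
Hence $\kappa=2r-m+o(r)$, which tends to $-\infty$ by Theorem~\ref{thm:long}.
This proves (1).

In particular, $\tau$ has a nonempty finite set of zeros and poles.
So $\tau(x+j)/\tau(x+k)$ is not constant for $j\ne k$,
and the vectors $(f_j,g_j)$ and $(f_k,g_k)$ are linearly independent over $\Q(x)$.
By Cramer's rule, $\mathbf p_0$ and $\mathbf p_1$ are combinations of them with small coefficients.
This gives (2) and, in view of~\eqref{eq:shift}, also (3).
\end{proof}

We first show that the ideals $\ia_j$ are nearly coprime.

\begin{lemma}\label{lem:coprime}
There is a nonzero small polynomial $\delta$ that lies in $\ia_j+\ia_k$ for all $j\ne k$.
\end{lemma}
\begin{proof}
Let $\ib=(P_e,P_{e+1},P_e',P_{e+1}')$.
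By~\eqref{eq:pade}, $h\in\ib$, so the least positive integer $h_0$ in $\ib$ divides $h$.
If a prime $p$ is not exceptional, then $1\in\ib+(p)$ by Lemma~\ref{lem:simple}.
Such a prime does not divide $h_0$, as otherwise $h_0/p\in\ib$.
Since $(m)_e$ divides $r!\binom mr$, it follows that $h_0\le q^{e+1}e!\,r!\,E$.
So $h_0$ is small by Lemma~\ref{lem:E}.

By Lemma~\ref{lem:span}(3) and differentiation, the four generators of $\ib$ lie in $(\ia_j+\ia_k)\cO$.
Hence so does $h_0$, and $\ia_j+\ia_k$ contains a nonzero small polynomial.
Take $\delta$ to be the product of these polynomials over all pairs.
\end{proof}

On the other hand, the ideals $\ia_j$ have a common element of degree much less than $Jr$.

\begin{theorem}\label{thm:aux}
There is a nonzero $\Psi\in\ia_0\cap\cdots\cap\ia_{J-1}$ of degree $32r+o(r)$
whose leading coefficient has absolute value $n^{o(r)}$.
\end{theorem}
\begin{proof}
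For $u,v\in\Q(x)$, let $W(u,v)=uv'-u'v$, and form the row vector
\[
\mathbf m(u,v)=\bigl(u^\alpha\,v^{32-\alpha-2\beta}\,W(u,v)^\beta\bigr)_{\alpha,\beta\ge0,\ \alpha+2\beta\le32}.
\]
It has $17^2=J+1$ entries.
Let $\Psi_0$ be the determinant with first row $\mathbf m(f_0,f_1)$
and further rows $\mathbf m(-B_j,A_j)$ for $0\le j<J$.

{\it Step 1: $\Psi_0\in\ia_j\cO$ for every $j$.}
Put $\xi=A_j/(A_j^2+B_j^2)$, $\eta=B_j/(A_j^2+B_j^2)$ and $\theta=\xi f_1-\eta f_0$.
These lie in $\cO$, and
\[
(f_0,f_1)=\theta\,(-B_j,A_j)+f_j\,(\xi,\eta).
\]
The entries of the last summand, and their derivatives, lie in $\ia_j\cO$.
Since $W(\theta u,\theta v)=\theta^2W(u,v)$, we get
$\mathbf m(f_0,f_1)\equiv\theta^{32}\,\mathbf m(-B_j,A_j)$ modulo $\ia_j\cO$.
All entries of the determinant lie in $\cO$, and the claim follows.

{\it Step 2: $\Psi_0\ne0$ and $\deg\Psi_0=32r+O(1)$.}
Consider the linear substitution
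\[
(u,v)\mapsto(\tilde u,\tilde v)=(f_0v-f_1u,\ g_0v-g_1u),
\]
which has determinant $Z$.
It sends $(f_0,f_1)$ to $(0,-Z)$ and $(-B_j,A_j)$ to $(f_j,g_j)$.
The difference $W(\tilde u,\tilde v)-Z\,W(u,v)$ is a quadratic form in $u,v$ with fixed coefficients in $\Q(x)$.
Hence $\mathbf m(\tilde u,\tilde v)=\mathbf m(u,v)\,\mathbf T$ for a fixed matrix $\mathbf T$,
which is block triangular with respect to $\beta$.
Its diagonal block for $\beta$ is $Z^\beta$ times the $d$-th symmetric power of the substitution, where $d=32-2\beta$.
This block has size $d+1$ and determinant $Z^{\beta(d+1)+d(d+1)/2}=Z^{16(d+1)}$.
Therefore $\det\mathbf T=Z^{16(J+1)}$.

The only nonzero entry of $\mathbf m(0,-Z)$ is $Z^{32}$, in position $(\alpha,\beta)=(0,0)$.
Furthermore, $f_j/g_j=\omega^{-j}\tau(x+j)$ and $W(f_j,g_j)=-g_j^2\,(f_j/g_j)'$.
With $R_{\alpha\beta}=\tau^\alpha(\tau')^\beta$, we obtain
\begin{equation}\label{eq:Psi}
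Z^{16(J+1)}\,\Psi_0=\pm Z^{32}\prod_{j=0}^{J-1}g_j^{32}\cdot
\det\Bigl(\omega^{-j(\alpha+\beta)}R_{\alpha\beta}(x+j)\Bigr)_{0\le j<J,\ (\alpha,\beta)\ne(0,0)} .
\end{equation}
The degrees $\deg R_{\alpha\beta}=(\alpha+\beta)\kappa-\beta$ are pairwise distinct,
because $|\kappa|>16$ by Lemma~\ref{lem:span}(1).
For fixed $\beta$, the average of $\alpha+\beta$ is $16$.
So, by Lemma~\ref{lem:casorati}, the last determinant is nonzero of degree $16(J+1)\kappa+O(1)$.
Write $\gamma=\deg G$, so that $\deg Z=r+\gamma$ and $\kappa=r-\gamma$.
Then~\eqref{eq:Psi} gives
\[
\deg\Psi_0=\bigl(32-16(J+1)\bigr)(r+\gamma)+32J\gamma+16(J+1)(r-\gamma)+O(1)=32r+O(1).
\]

{\it Step 3: the leading coefficient.}
Expand $\Psi_0$ along its first row.
This writes it as a sum of boundedly many terms,
each a small rational function times a product $\Pi$ of $32$ factors taken from $f_0,f_1,f_0',f_1'$.
By Step 1, we may multiply $\Psi_0$ by a nonzero small polynomial so that
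the result $\Psi$ lies in every $\ia_j$ and the multipliers of the $\Pi$ become small polynomials.
By Step 2, $32r-O(1)\le\deg\Psi\le32r+o(r)$.

Each $\Pi$ has degree at most $32r$ and leading coefficient at most $r^{32}$,
and all its zeros lie in $[-1,m]$.
So its coefficient of $x^{32r-i}$ has absolute value at most $r^{32}2^{32r}m^i$.
The multipliers have degree $o(r)$, so only indices $i=o(r)$ contribute to the leading coefficient of $\Psi$.
This coefficient therefore has absolute value $n^{o(r)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider the natural homomorphism
\[
\Z[x]\longrightarrow\bigoplus_{j=0}^{J-1}\Z[x]/\ia_j .
\]
Shifts are automorphisms of $\Z[x]$, so the direct sum has order $|\Z[x]/\ia|^{288}$.
By~\eqref{eq:sizes}, this is at least $n^{(144-o(1))r^2}$.

The kernel contains $D$, the monic polynomial $f_0\cdots f_{J-1}$ of degree $Jr$,
and the polynomial $\Psi$ of Theorem~\ref{thm:aux}.
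By Lemma~\ref{lem:index} and~\eqref{eq:sizes}, the image has order at most
\[
D^{32r+o(r)}\,n^{o(r^2)}\le n^{(128+o(1))r^2}.
\]
By Lemma~\ref{lem:coprime}, $\delta^{J-1}\in\ia_j+\bigcap_{k\ne j}\ia_k$ for every $j$.
So the cokernel is a quotient of $\bigoplus_j\Z[x]/(\ia_j+(\delta^{J-1}))$.
By Lemma~\ref{lem:index} again, each summand has order at most $D^{o(r)}n^{o(r^2)}=n^{o(r^2)}$.
Hence $n^{(144-o(1))r^2}\le n^{(128+o(1))r^2}$, a contradiction.
The sequence assumed in Section~\ref{sect:length} therefore does not exist.
\end{proof}

\begin{corollary}\label{cor:bounded}
There is an absolute constant $s_1$ such that every $t$-design in $H(n,q)$
with degree $s>s_1$ and $t\ge2s-2$ is a parity code.
In particular, every extremal orthogonal array of degree greater than $s_1$ is a parity code.
\end{corollary}
\begin{proof}
Take $s_1=\max\{s_0,2/\varepsilon\}$ with the constants of Theorem~\ref{thm:main}.
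\end{proof}

The extended binary Golay code has $t=7$ and $s=4$, so $s_1\ge4$.
We know of no example that requires a larger value, but our argument is far from reaching this range.
The classification of the designs with $t\ge2s-2$ and small $s$,
and the best value of $\varepsilon$ in Theorem~\ref{thm:main}, remain open.

\end{document}
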